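\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}\newcommand{\E}{\mathcal E}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\pr}{\mathfrak p}
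\DeclareMathOperator{\Pf}{Pf}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Cor}{Cor}\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\lcm}{lcm}
\numberwithin{equation}{section}
\title{Bernstein--Sato polynomials of invariant ideals\\ of alternating matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a formula for the Bernstein--Sato polynomial, with
multiplicities, of every $\GL_N$-invariant ideal on the space of
alternating $N\times N$ matrices. The roots are read off from the
orders of the Schur modules along the ideal. Each multiplicity is the
nilpotence order of a linear form in an explicit quotient of a
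Stanley--Reisner ring. For normal ideals it is one more than the
dimension of a face of a polyhedron. This yields closed formulas for
all products of Pfaffian ideals and for sufficiently divisible symbolic
powers. The case of a single Pfaffian ideal is a recent theorem of Chen
and Zuo. The upper bound comes from a horospherical degeneration of the
normal cone, and the lower bound from a constant-term calculation.

Keywords. Bernstein--Sato polynomial, invariant ideal, Pfaffian,
Newton polyhedron, root multiplicities.

MSC(2020). 14F10, 14M12, 14M27, 14M25.
\end{abstract}

\begingroup\small
\tableofcontents
\endgroup

\section{Introduction}\label{sec:intro}
The Bernstein--Sato polynomial $b_I(s)$ of an ideal, introduced by
Budur, Musta\c t\u a, and Saito \cite{BMS}, depends on the scheme
structure of $V(I)$. Thickening a variety changes both the roots and
their multiplicities. Rank loci are a natural place to study this
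dependence, since their equivariant thickenings are described by
partitions.

Let $S$ be the coordinate ring of the complex alternating $N\times N$
matrices, $N\ge2$. Put
\[
 G=\GL_N,\qquad m=\lfloor N/2\rfloor,\qquad
 \cC=\{x\in\R^m:x_1\ge\dots\ge x_m\ge0\},\qquad \cP=\cC\cap\Z^m.
\]
Then $S=\bigoplus_{\lambda\in\cP}S_\lambda$, where $S_\lambda$ is
irreducible of highest weight
$\lambda^{(2)}=(\lambda_1,\lambda_1,\dots,\lambda_m,\lambda_m)$,
followed by a zero if $N$ is odd. Throughout, $I\subset S$ is a nonzero
proper $G$-stable ideal, and $b_I$ is taken in the unshifted
convention. Examples are the ideals $\pr_r$ generated by the Pfaffians
of size $2r$, and their products, sums, and symbolic powers.

The polynomial of $\pr_m$ is classical for even $N$ (see \cite{CSS}),
and is due to L\H orincz, Raicu, Walther, and Weyman for odd $N$
\cite{LRWW}. Chen and Zuo recently found $b_{\pr_r}$ for every $r$
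\cite[Theorem~1]{CZ}, using their root criterion from \cite{CZanalytic}.
This settles the invariant ideals that are radical. For arbitrary
invariant ideals, Henriques and Varbaro computed the multiplier ideals
\cite{HV}, which give the largest root and some further roots.
Theorem~\ref{thm:main} gives the whole polynomial, with no hypothesis
on $I$. Its description of the roots is modelled on the description for
monomial ideals in \cite{BMSmonomial}.

Define the order function and the Newton polyhedron of $I$ by
\[
 o(\lambda)=\max\{k:S_\lambda\subset I^k\},\qquad
 P_I=\conv\Bigl(\bigcup_{S_\lambda\subset I}\mathfrak S_m\lambda\Bigr)+\R_{\ge0}^m,
\]
and set
\[
 \Pi=\{v\in\R^m:\langle v,x\rangle\ge1\text{ for all }x\in P_I\},\qquad
 \varphi(x)=\min_{v\in\Pi}\langle v,x\rangle\quad(x\in\R^m_{\ge0}).
\]
We also use
\[
 \gamma_j(x)=x_j+\dots+x_m,\qquad \kappa=(2N-4j+1)_{1\le j\le m},\qquad
 \nu_j=\gamma_j(\kappa)=\binom{N-2j+2}{2}.
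\]
The \emph{blocks} of $x\in\cC$ are the maximal intervals of indices on
which $x$ is constant. Let $\Cor(x)$ be the set of their first indices;
it always contains $1$. Let $\kappa^x\in\Z^m$ be obtained by averaging
$\kappa$ over each block of $x$. When $\mu$ and $\mu-\kappa^\mu$ both
lie in $\cP$, which forces $\mu_m>0$, put
\begin{equation}\label{eq:rho}
 \rho(\mu)=\varphi(\mu)-o(\mu-\kappa^\mu).
\end{equation}

Fix a regular rational triangulation $\cT$ of the cone $\cC$ such that
$\varphi$ is linear on each cone. Here regular means that the maximal
cones are the linearity domains of a convex function. On each ray choose
$0\ne u\in\cP$ with $o(u)=\varphi(u)$, as Lemma~\ref{lem:newton}
permits. Let $\cU$ be the set of these vectors. We identify a cone with
its set of generators $\tau\subset\cU$, and write $\tau_\mu$ for the
cone containing $\mu$ in its relative interior. Call $\mu$ a
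\emph{label} if $\rho(\mu)$ is defined and
\[
 \rho(\mu+y)=\rho(\mu)\qquad\text{for all }y\in\N\tau_\mu.
\]
For a label $\mu$, let $\Delta_\mu$ be the simplicial complex generated
by the sets $\tau_{\mu'}$, where $\mu'$ runs over the labels with
\begin{equation}\label{eq:Delta}
 \tau_\mu\subset\tau_{\mu'},\qquad \mu'-\mu\in\Z\tau_{\mu'},\qquad
 \rho(\mu')=\rho(\mu).
\end{equation}
In the polynomial ring $\C[\theta_u:u\in\cU]$ put
$\ell_j=\sum_u\gamma_j(u)\theta_u$ and $\eta=\sum_u\varphi(u)\theta_u$.
Let $A_\mu$ be its quotient by the elements
\begin{equation}\label{eq:A}
 \prod_{u\in\tau}\theta_u\quad(\tau\notin\Delta_\mu),\qquad
 \ell_j\quad(j\in\Cor(\mu)),\qquad
 \theta_u\ell_j\quad(u\in\cU,\ j\in\Cor(u)).
\end{equation}
Finally, let $e(\mu)\ge1$ be the least $e$ with $\eta^e=0$ in the graded
ring $A_\mu$. We will see that it is finite.

\begin{maintheorem}[All invariant ideals]\label{thm:main}
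For every nonzero proper $G$-stable ideal $I\subset S$,
\[
 b_I(s)=\lcm_{\mu\text{ a label}}\ \bigl(s+\rho(\mu)\bigr)^{e(\mu)}.
\]
In particular, the roots of $b_I$ are exactly the numbers
\[
 -\lim_{n\to\infty}\rho\bigl((n!+1)\mu\bigr),\qquad \mu\in\cP,\quad\mu_m>0.
\]
\end{maintheorem}

The factor attached to a label depends only on $\tau_\mu$ and on the
class of $\mu$ modulo $\Z\tau_\mu$, so there are finitely many factors.
The only input is the function $o$. For sums of products of Pfaffian
ideals, $o$ is given by linear inequalities; see \eqref{eq:ADF}.

When $I$ is normal, that is, when all its powers are integrally closed,
the polyhedron alone determines the answer. Put
$\Pi^+=\Pi\cap\{v_1\le\dots\le v_m\}$. For a face $F$ of $\Pi^+$, let
\[
 C_F=\{x\in\R^m_{\ge0}:\langle v,x\rangle=\varphi(x)\text{ for all }v\in F\}.
\]

\begin{maintheorem}[Normal ideals]\label{thm:normal}
Suppose that $I$ is normal. Then $\mult_{s=-\rho}b_I(s)$ is the maximum
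of $1+\dim F$ over the nonempty compact faces $F$ of $\Pi^+$ such that
\begin{equation}\label{eq:face}
 \rho-1<\langle v,\kappa\rangle\le\rho\quad\text{for all }v\in F,
 \qquad \rho\in\varphi(C_F\cap\Z^m)+\Z.
\end{equation}
It is zero if there is no such face.
\end{maintheorem}

\begin{maintheorem}[Products of Pfaffian ideals]\label{thm:products}
Let $I=\pr_1^{a_1}\cdots\pr_m^{a_m}\ne S$. Put
$\sigma_j=a_j+\dots+a_m$ and $N_j=\gamma_j(\sigma)$. Then
$\mult_{s=-\rho}b_I(s)$ is the largest cardinality of a set
$J\subset\{1,\dots,m\}$ such that
\begin{enumerate}
\item[(i)] $N_j\rho-\nu_j\in\{0,1,\dots,N_j-1\}$ for every $j\in J$;
\item[(ii)] $\sigma_j\rho\in\Z$ whenever $j<j'$ are consecutive in
$J\cup\{m+1\}$ and $\sigma_j=\sigma_{j'-1}$.
\end{enumerate}
\end{maintheorem}

The case $I=\pr_r$ is the theorem of Chen and Zuo, which is not used in
our proofs; see Remark~\ref{rem:CZ}. They showed that the nonintegral
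roots of $b_{\pr_r}$ are simple. This fails for products: when $N=10$,
the ideal $\pr_2\pr_4$ has the triple root $-15/2$.
Corollary~\ref{cor:symbolic} gives a closed formula for sufficiently
divisible symbolic powers. Corollary~\ref{cor:max} shows that the
largest multiplicity over all invariant ideals is $m$.

For the upper bound we degenerate the normal cone of $I$ to a union of
multicones over flag varieties. The limit carries commuting Euler
operators, whose nilpotent parts satisfy the relations \eqref{eq:A}.
This combines the Gr\"obner deformations of Saito, Sturmfels, and
Takayama \cite{SST} with the degenerations of spherical varieties of
Popov \cite{Popov} and Alexeev--Brion \cite{AB}. For the lower bound we
apply the Bernstein equation to products of spherical functions and
extract one coefficient. The result is a polynomial identity, valid in
$A_\mu$. Dyson's constant term supplies the nonvanishing, much as the
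Morris identity does in \cite{CZ}.

Section~\ref{sec:prelim} collects the background on the graph module,
the Newton polyhedron, slices, and specialization.
Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:lower}
proves the lower bound and Theorem~\ref{thm:main}.
Section~\ref{sec:normal} identifies $A_\mu$ with a toric Chow ring and
derives Theorems~\ref{thm:normal} and~\ref{thm:products} and the two
corollaries.

\section{Preliminaries}\label{sec:prelim}
We use right $\D$-modules. Equivariant always means strongly
equivariant, so that $\mathfrak g=\operatorname{Lie}G$ acts through its
vector fields. Our reference for $\D$-modules is \cite{HTT}.

\subsection{The graph module}
Choose generators $f_j$ of $I$ that form a basis of a $G$-submodule of
$S$. Write $x_i$ for the matrix coordinates, and let $\D$ be the Weyl
algebra in the $x_i$ and new variables $t_j$. Let $V^k\D$ be spanned by
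the monomials of $t$-degree at least $k$, where $\partial_{t_j}$ has
degree $-1$. Put
\[
 \vartheta=\sum_jt_j\partial_{t_j},\qquad
 \xi_i=\partial_{x_i}+\sum_j\frac{\partial f_j}{\partial x_i}\partial_{t_j},\qquad
 M=\D\Big/\Bigl(\sum_j(t_j-f_j)\D+\sum_i\xi_i\D\Bigr).
\]
The module $M$ is the direct image of the canonical bundle under the
graph embedding. It is regular holonomic and equivariant, and the class
$\delta$ of $1$ corresponds to the volume form $dx$. After
transposition, the definition in \cite{BMS} says that $b_I$ is the monic
polynomial of least degree admitting an identity
\begin{equation}\label{eq:bernstein}
 b_I(\vartheta)=P+\sum_j(t_j-f_j)P'_j+\sum_i\xi_iP''_i,
 \qquad P\in V^1\D,\quad P'_j,P''_i\in\D.
\end{equation}

Consider the module
$Q=\bigoplus_{k\in\Z}\delta V^k\D/\delta V^{k+1}\D$ over
$\gr_V\D=\D$, with generator $\bar\delta$. Right multiplication by
$\vartheta+k$ on the $k$th summand is a $\D$-linear endomorphism $s$ of
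$Q$, with minimal polynomial $b_I$. If $F\in\C[x,t]$ is homogeneous of
degree $k$ in $t$ and $F|_{t=f}\in I^{k+1}$, then $\bar\delta F=0$.
Hence $\bar\delta\,\C[x,t]$ is a quotient of $B\,dx$, where
\[
 B=\bigoplus_{k\ge0}I^k/I^{k+1},
\]
and $Q$ is supported on $\Spec B$. As a $G$-module,
$B=\bigoplus_\lambda S_\lambda$, with $S_\lambda$ in degree $o(\lambda)$.

\subsection{Highest weights and the Newton polyhedron}
Let $\Pf_j$ be the leading principal Pfaffian of size $2j$. With
$\lambda_{m+1}=0$, the function
$h_\lambda=\prod_j\Pf_j^{\lambda_j-\lambda_{j+1}}$ is a highest-weight
vector of $S_\lambda$. Since $h_\lambda h_{\lambda'}=h_{\lambda+\lambda'}$,
the function $o$ is superadditive. By Abeasis and Del Fra
\cite[Theorems~4.1 and~5.1]{ADF}, with $N_j$ as in
Theorem~\ref{thm:products},
\begin{equation}\label{eq:ADF}
 S_\lambda\subset\prod_r\pr_r^{a_r}\iff\gamma_j(\lambda)\ge N_j\text{ for all }j,
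 \qquad S_\lambda\subset\pr_r^{(k)}\iff\gamma_r(\lambda)\ge k.
\end{equation}
The description of integral closures in the next lemma also goes back to
\cite{ADF}; see \cite[Section~2.5]{HV}.

\begin{lemma}\label{lem:newton}
The integral closure $\overline{I^k}$ contains $S_\lambda$ if and only if
$\varphi(\lambda)\ge k$. Thus $o\le\varphi$, and $I$ is normal if and
only if $o=\lfloor\varphi\rfloor$. For each $\lambda\in\cP$ there is an
$n\ge1$ with $o(n\lambda)=\varphi(n\lambda)$.
\end{lemma}
\begin{proof}
Put $\mathsf J=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$.
Integral dependence can be tested on arcs of generically maximal rank.
Such an arc is congruent over $\C[[t]]$ to
$\diag(t^{v_1}\mathsf J,\dots,t^{v_m}\mathsf J)$, padded by a zero if $N$
is odd, with $0\le v_1\le\dots\le v_m$. Along it $\pr_j$ has order
$v_1+\dots+v_j$. Since
$h_\lambda\in S_\lambda\subset\prod_j\pr_j^{\lambda_j-\lambda_{j+1}}$,
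the order of $S_\lambda$ is $\langle v,\lambda\rangle$. The order of $I$
is therefore $\min_{x\in P_I}\langle v,x\rangle$. This proves the first
assertion, because the minimum defining $\varphi(\lambda)$ is attained
on $\Pi^+$.

For the last assertion we may assume $k=\varphi(\lambda)\in\N$. The
normalization of the Rees algebra $\bigoplus I^iT^i$ is finite over it.
Finiteness persists on taking invariants under a maximal unipotent
subgroup \cite[Theorem~16.8]{Grosshans}. So $h_\lambda T^k$ satisfies an
integral equation with invariant coefficients, which we may take
homogeneous for the weight and the degree. A nonzero coefficient other
than the leading one is a multiple of $h_{n\lambda}T^{nk}$ for some
$n\ge1$. Hence $o(n\lambda)\ge nk$.
\end{proof}

Superadditivity now gives $o=\varphi$ on $\N\tau$ for every
$\tau\in\cT$. For $y\in\N\tau_\mu$ we have $\kappa^{\mu+y}=\kappa^\mu$,
and $\rho(\mu)-\rho(\mu+y)$ is a nonnegative integer. Also $\rho\ge0$,
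since $o\le\varphi$ and $\varphi$ is nondecreasing. It follows that, for
any $\mu\in\cP$ with $\mu_m>0$, all points of $\mu+\N\tau_\mu$ lying deep
enough in the cone are labels, with a common value of $\rho$. These
include $(n!+1)\mu$ for large $n$. With $\lambda=\mu-\kappa^\mu\in\cP$,
the point $\mu$ is a label exactly when
\begin{equation}\label{eq:label}
 o(\lambda+y)=o(\lambda)+\varphi(y)\qquad\text{for all }y\in\N\tau_\mu.
\end{equation}

\subsection{Slices and spherical functions}\label{subsec:slices}
We use the local structure theorem \cite[Section~1]{BLV} in the following
form. Let $h$ be a highest-weight function on an affine $G$-variety, and
let $LU$ be the Levi decomposition of the stabilizer of $\C h$. The action
of $U$ identifies $\{h\ne0\}$ with the product of $U$ and an $L$-stable
slice. The slice is cut out by the functions $\xi h$, with $\xi$ in the
opposite nilradical.

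For $\tau\in\cT$, let $L_\tau U_\tau$ be the stabilizer of the line
through $h_\tau=\prod_{u\in\tau}h_u$. Let $\beta_\tau$ be the sum of the
roots of $U_\tau$. The form $dx$ has weight $\chi_0=(N-1,\dots,N-1)$.
Let $\mu$ be in the relative interior of $\tau$. If $\mu_m=0$, the last
entry of $\chi_0+\beta_\tau$ is at least $N-1-2(m-1)>0$. If $\mu_m>0$, then
\begin{equation}\label{eq:kappa}
 \chi_0+\beta_\tau=(\kappa^\mu)^{(2)}.
\end{equation}
Indeed, on a block $\{a+1,\dots,b\}$ of $\mu$ both sides equal
$2N-1-2a-2b$, and for odd $N$ both last entries vanish.

Suppose $\mu_m>0$, and let $m_1,\dots,m_p$ be the block sizes. The slice
$Y_\tau$ consists of the matrices $A=\diag(A_1,\dots,A_p)$, padded by a
zero if $N$ is odd, where $A_i$ is nondegenerate alternating of size
$2m_i$. The product decomposition is block elimination, $X=n^{\mathsf t}An$
with $n\in U_\tau$. We use the free entries $n_i$ of $n$ as coordinates on
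$U_\tau$. By \eqref{eq:kappa}, or by computing the Jacobian,
\begin{equation}\label{eq:volume}
 dx=h_{\kappa^\mu}\,dn\wedge\omega_\tau,
\end{equation}
where $\omega_\tau$ is an $L_\tau$-invariant volume form on $Y_\tau$.

Let $H_\tau=\prod_i\Sp_{2m_i}$ and
$\mathfrak S_\tau=\prod_i\mathfrak S_{m_i}$. We restrict functions on
$Y_\tau$ to the torus of matrices $\diag(z_1\mathsf J,\dots,z_m\mathsf J)$,
on which $h_\lambda=z^\lambda$. Write $[z^\lambda]$ for coefficient
extraction and $\CT=[z^0]$. Put
\[
 D_\tau=\prod_{i\ne j,\ \mu_i=\mu_j}(1-z_i/z_j)^2.
\]
Dyson's constant term $\CT(D_\tau)$ is positive, since $D_\tau\ge0$ on
the compact torus. The following facts are classical
\cite[VI.10 and VII.6]{Macdonald}.
\begin{enumerate}
\item[(Z1)] Restriction identifies $\C[Y_\tau]^{H_\tau}$ with
$\C[z^{\pm1}]^{\mathfrak S_\tau}$. Symmetric forms in the variables of
the $i$th block, or in their inverses, correspond to invariant forms of
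the same degree in $A_i$, or in $A_i^{-1}$.
\item[(Z2)] The $L_\tau$-module $\C[Y_\tau]$ is multiplicity free. For
$\lambda\in\cP$, the submodule generated by $h_\lambda$ contains an
$H_\tau$-invariant function $Z_\lambda$ with restriction
$z^\lambda(1+R_\lambda)$. Here $R_\lambda$ is a polynomial in the ratios
$z_{i+1}/z_i$ without constant term. (The restriction is a product of
Jack polynomials with parameter $1/2$.)
\item[(Z3)] If $\lambda$ is constant on the blocks of $\mu$, then
$Z_\lambda=h_\lambda$. The component of an $H_\tau$-invariant function $F$
in the submodule $\C h_\lambda$ is
$h_\lambda\cdot[z^\lambda](D_\tau F)/\CT(D_\tau)$.
\end{enumerate}

\begin{lemma}\label{lem:div}
An $H_\tau$-invariant vector field $\zeta$ on $Y_\tau$ restricts to an
$\mathfrak S_\tau$-invariant field $\sum_i\zeta_iz_i\partial_{z_i}$ on the
torus. Its divergence with respect to $\omega_\tau$ satisfies
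\[
 D_\tau\dv\zeta=\sum_iz_i\partial_{z_i}(D_\tau\zeta_i).
\]
\end{lemma}
\begin{proof}
The torus is the fixed locus of $\mathrm{SL}_2^m\subset H_\tau$, and
$H_\tau$ contains the block permutations. This gives the first assertion.
Up to a nonzero factor, the projection of $\C[Y_\tau]$ onto the constants
is integration against $\omega_\tau$ over the compact real form of
$Y_\tau$. It therefore kills $\dv(F\zeta)$. For invariant $F$, (Z3) gives
\[
 \CT(FD_\tau\dv\zeta)=-\CT\bigl(D_\tau\zeta(F)\bigr)
 =\CT\Bigl(F\sum_iz_i\partial_{z_i}(D_\tau\zeta_i)\Bigr).
\]
By (Z1) this holds for all $\mathfrak S_\tau$-symmetric Laurent
polynomials $F$. Both sides of the claimed formula are symmetric, so they
agree.
\end{proof}

\subsection{Specialization}\label{subsec:special}
Give integer weights to the coordinates of a vector space $W$, and the
opposite weights to the derivatives. Filter $\D_W$ by increasing weight,
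so that $\gr\D_W=\D_W$. Rescaling the coordinates by the corresponding
powers of a parameter turns a regular holonomic module $\cN$ into a module
on $W\times\C^*$. The Rees module of a good filtration of $\cN$ is a
lattice in this family along $W\times\{0\}$, with special fiber $\gr\cN$.
The theory of the $V$-filtration \cite{Kashiwara,MM} gives the following.
\begin{enumerate}
\item[(S1)] For every good filtration, $\gr\cN$ is regular holonomic. Its
composition factors do not depend on the filtration.
\item[(S2)] There is a functorial good filtration whose graded module
$\psi\cN$ is an exact functor of $\cN$. Under the Riemann--Hilbert
correspondence, $\psi\cN$ is the sheaf of nearby cycles of the family.
\end{enumerate}
If $G$ acts linearly and preserves the weights, these constructions
preserve equivariance. For example, $Q$ is regular holonomic and
equivariant: give $t_j$ weight $-1$ and $x_i$ weight $0$.

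\begin{lemma}\label{lem:faithful}
If the support of $\cN$ contains the origin, then $\psi\cN\ne0$.
\end{lemma}
\begin{proof}
By exactness we may assume that $\cN$ is simple. Let $Y$ be the closure in
$W\times\C$ of the support of the family. It contains $\{0\}\times\C$, so
its special fiber $Y_0$ is a nonempty divisor. On a dense open subset of
$Y\setminus Y_0$ the perverse sheaf is a nonzero shifted local system. The
closure of the rest of $Y\setminus Y_0$ contains no component of $Y_0$, for
dimension reasons. At a general point of $Y_0$ the Milnor fiber is thus a
nonempty disjoint union of balls carrying a nonzero local system. The
nearby cycles have a nonzero stalk there.
\end{proof}

We will also use a consequence of Kashiwara's equivalence.
\begin{enumerate}
\item[(K)] A diagonalizable linear vector field that vanishes on the
support of a $\D$-module acts diagonalizably on that module.
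\end{enumerate}
Indeed, the module is $\E_0\otimes\C[\partial_1,\dots,\partial_c]$, where
the derivatives are normal to the zero locus of the field, and the field
kills $\E_0$. This also holds on affine open subsets of a vector space.

\section{An upper bound from a horospherical degeneration}\label{sec:upper}
We show that every root of $b_I$ has the form $-\rho(\mu)$ for a label
$\mu$ such that $e(\mu)$ is at least its multiplicity.

\subsection{Degenerating the normal cone}
Put $W=\prod_{u\in\cU}S_u^*$, so that $B$ is a $\C[W]$-algebra. Let
$\Theta_u$ be the Euler field of the factor $S_u^*$, and let
$h_u^*\in S_u^*$ be a lowest-weight vector. For $\tau\in\cT$ let $O_\tau$
be the $G$-orbit of $\sum_{u\in\tau}h_u^*$. The vectors $u\in\tau$ are
linearly independent, so $O_\tau$ is stable under scaling each factor.
By \cite{VP}, its closure is $\bigcup_{\tau'\subset\tau}O_{\tau'}$, with
coordinate ring $\bigoplus_{y\in\N\tau}S_y$ under the Cartan product.
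Write $O=\bigcup_{\tau\in\cT}O_\tau$.

Choose a rational convex function $w$ on $\cC$, homogeneous of degree one,
whose linearity domains are the maximal cones of $\cT$. Subtract a large
multiple of $\sum_j\gamma_j$, add a large multiple of $\gamma_1$, and
rescale. Then $w(\cP)\subset\N$, and $w$ is strictly increasing for the
dominance order on partitions of a fixed size. Give the coordinates in
$S_u$ weight $w(u)$, and filter $B$ by
$F_pB=\bigoplus_{w(\lambda)\le p}S_\lambda$.

The constituents of $S_\lambda S_u$ are dominated by $\lambda+u$. Moreover
$w(\lambda+u)\le w(\lambda)+w(u)$, with equality exactly when $\lambda$ and
$u$ lie in a common cone. So $B$ is a filtered $\C[W]$-module, and in
$\bar B=\gr^FB$ we have
\begin{equation}\label{eq:product}
 S_\lambda\cdot S_u=
 \begin{cases}
 S_{\lambda+u}&\text{if $\lambda,u$ lie in a common cone and }
                 o(\lambda+u)=o(\lambda)+o(u),\\
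 0&\text{otherwise.}
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:finite}
The $\C[W]$-module $\bar B$ is finitely generated and supported on $O$.
In particular, $B$ is finite over $\C[W]$.
\end{lemma}
\begin{proof}
By \eqref{eq:product}, the image of $\C[W]$ in the ring $\bar B$ is the
coordinate ring of $O$. The lattice points of a cone $\tau$ form finitely
many translates of $\N\tau$. On each translate, the function $\varphi-o$ is
nonnegative, nonincreasing, and constant modulo $\Z$. It takes finitely
many values, and by Dickson's lemma each sublevel set has finitely many
minimal elements. By \eqref{eq:product}, the corresponding modules
$S_\lambda$ generate $\bar B$.
\end{proof}

Lift each $S_u\subset I^{\varphi(u)}$ equivariantly to forms of degree
$\varphi(u)$ in $t$. This defines a map $\pi:\Spec\C[x,t]\to W$ that is
finite on $\Spec B$. The direct image $\pi_+$ is therefore exact and
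faithful on modules supported there. Hence
\[
 \cN=\pi_+Q=Q\otimes_\D\bigl(\C[x,t]\otimes_{\C[W]}\D_W\bigr)
\]
is an equivariant regular holonomic module on which $s$ has minimal
polynomial $b_I$. It is generated by the image of an equivariant
$\C[W]$-linear map $B\,dx\to\cN$. The map $\pi$ carries $\vartheta$ to
$\vartheta_W=\sum_u\varphi(u)\Theta_u$, so in $\cN$
\begin{equation}\label{eq:euler}
 (h_\lambda\,dx)\cdot\vartheta_W=\bigl(s-o(\lambda)\bigr)h_\lambda\,dx.
\end{equation}
The same formula holds for every element of $S_\lambda$.

\subsection{Euler operators on the special fiber}
In this subsection $\E$ is an equivariant holonomic $\D_W$-module
supported on $O$.

\begin{lemma}\label{lem:weight}
Let $\overline O_\tau$ be a component of the support of $\E$. Let
$\alpha\in\E$ be a highest-weight vector of weight $\chi$ whose annihilator
in $\C[W]$ is the ideal of $\overline O_\tau$. Then there are numbers $c_u$,
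zero for $u\notin\tau$, such that
\[
 \chi+\beta_\tau=\sum_uc_uu^{(2)},
\]
and $\alpha\Theta_u=-c_u\alpha$ at the generic point of $O_\tau$.
\end{lemma}
\begin{proof}
By Kashiwara's equivalence, $\alpha$ restricts on $O_\tau$ to a nonzero top
form with values in a flat bundle. The algebra $\mathfrak g$ acts on such
forms by Lie derivatives. The open set $O_\tau\cap\{h_\tau\ne0\}$ is
$U_\tau\times(\C^*)^\tau$, with coordinates $n_i$ and $h_u$. On it the form
$dn\wedge\bigwedge_udh_u/h_u$ is $U_\tau$-invariant of weight
$-\beta_\tau$. Divide $\alpha$ by this form and expand in a local flat
frame. The coefficients are independent of $n$ and have weight
$\chi+\beta_\tau$. They are therefore constant multiples of
$\prod_{u\in\tau}h_u^{c_u}$, with $c_u$ as stated. The right action of
$\Theta_u$ is minus its Lie derivative, which gives the last assertion.
\end{proof}

A simple $\E$ is generated by such a vector $\alpha$ and has no sections
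with smaller support. So each $\Theta_u$ acts locally finitely on simple
modules, and hence on every $\E$. The nilpotent parts $\varepsilon_u$ of the
$\Theta_u$ are commuting $\D_W$-linear endomorphisms. We also get a
decomposition of $\D_W$-modules
\[
 \E=\bigoplus_{c\in(\C/\Z)^{\cU}}\E_c,
\]
where the eigenvalues of $(-\Theta_u)_u$ on $\E_c$ lie in the class $c$.

For $\tau\subset\cU$, let $W^\tau\subset W$ be the open set where all
components indexed by $\tau$ are nonzero.

\begin{lemma}\label{lem:relations}
\begin{enumerate}
\item[(a)] If $\E$ vanishes on $W^{\tau\cup\tau'}$, then
$\prod_{u\in\tau'}\varepsilon_u$ vanishes on $W^\tau$.
\item[(b)] If $j\in\Cor(u)$, then $\ell_j(\varepsilon)$ vanishes on
$W^{\{u\}}$, and $\varepsilon_u\ell_j(\varepsilon)=0$ on $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose first that $\tau'=\{u\}$. On $W^\tau$ the field $\Theta_u$
vanishes on the support of $\E$, so $\varepsilon_u=0$ there by (K). The
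general case follows by induction, applied to the submodule
$\varepsilon_u\E$.

(b) The local structure theorem gives
$W\cap\{h_u\ne0\}=U\times W^\flat$. Here $LU$ is the stabilizer of $\C h_u$,
and $W^\flat$ is open in a linear subspace. By equivariance, the
restriction of $\E$ is $\omega_U\boxtimes\E^\flat$, where $\E^\flat$ is
$L$-equivariant and supported on $O\cap W^\flat$. All the fields
$\Theta_{u'}$ act on the second factor only.

Let $B^-$ be the lower triangular subgroup. We have $h_u(gh_u^*)\ne0$
exactly when $g\in ULB^-$. So each point of $O\cap\{h_u\ne0\}$ is a
$U$-translate of a point
\[
 l\cdot\sum_{u'}a_{u'}h_{u'}^*,\qquad l\in L,\quad a_{u'}\in\C,\quad a_u\ne0.
\]
Such points lie in $W^\flat$, so every point of $O\cap W^\flat$ has this
form. Let $\xi$ be the vector field of
$\frac12\diag(0^{2j-2},1^{N-2j+2})\in\mathfrak g$. It satisfies
$\xi h_{u'}=\gamma_j(u')h_{u'}$, and it commutes with $L$ because
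$j\in\Cor(u)$. Hence the field
\[
 \xi-\sum_{u'}\gamma_j(u')\Theta_{u'}
\]
vanishes on $O\cap W^\flat$. By (K) it acts diagonalizably on $\E^\flat$.
So does $\xi$, by equivariance, and the two fields commute. Therefore the
nilpotent part $\ell_j(\varepsilon)$ of $\sum\gamma_j(u')\Theta_{u'}$
vanishes on $\{h_u\ne0\}$. Its image has $G$-stable support, and the
translates of $\{h_u\ne0\}$ cover $W^{\{u\}}$. This proves the first
assertion. For the second, apply (a) to $\ell_j(\varepsilon)\E$.
\end{proof}

\subsection{Supports and labels}
Let $-\rho$ be a root of $b_I$, and let $\cN_\rho$ be the summand of $\cN$
on which $s+\rho$ is nilpotent. Let $\cN'=(s+\rho)^k\cN_\rho$ for some
$k\ge0$, regarded as a quotient of $\cN$. By Lemma~\ref{lem:finite}, the
images of $\sum_i(F_iB\,dx)\cdot F_{p-i}\D_W$ form a good filtration of
$\cN'$. The module $\gr^F\cN'$ is generated by the image of $\bar B\,dx$.
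So it is supported on $O$, and by (S1) so is $\psi\cN'$.

\begin{lemma}\label{lem:support}
Let $\overline O_\tau$ be a component of the support of $(\psi\cN')_c$. Then
there is a label $\mu=\sum_uc_uu$ with $\tau_\mu=\tau$ and $\rho(\mu)=\rho$,
where $c_u=0$ for $u\notin\tau$ and $(c_u)_u$ lies in the class $c$.
\end{lemma}
\begin{proof}
By (S1) we may replace $(\psi\cN')_c$ by $\E=(\gr^F\cN')_c$. The image $E$
of $\bar B\,dx$ in $\E$ is a finite $\C[W]$-module with the same support as
$\E$. So the ideal $\mathfrak q$ of $\overline O_\tau$ is an associated prime
of $E$. Take the submodule of $E$ killed by $\mathfrak q$, modulo its
torsion over $\C[W]/\mathfrak q$. This is a nonzero $G$-subquotient of
$\bar B\,dx$. Hence some $h_\lambda\,dx$ has an image $\alpha\in E$ with
annihilator exactly $\mathfrak q$.

For $u\in\tau$ we have $h_u\notin\mathfrak q$. So $h_\lambda h_y\ne0$ in
$\bar B$ for every $y\in\N\tau$, and \eqref{eq:product} gives
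\begin{equation}\label{eq:stable}
 o(\lambda+y)=o(\lambda)+\varphi(y)\qquad(y\in\N\tau).
\end{equation}
Lemma~\ref{lem:weight} gives
$\lambda^{(2)}+\chi_0+\beta_\tau=\sum_{u\in\tau}c_uu^{(2)}$, with $(c_u)_u$
in the class $c$. The $c_u$ are rational. After replacing $\lambda$ by a
point of $\lambda+\N\tau$, they are positive for $u\in\tau$. Then
$\mu=\sum c_uu$ is in the relative interior of $\tau$. If $\mu_m$ were zero,
the last entry would be positive on the left and zero on the right. So
$\mu_m>0$, and $\mu=\lambda+\kappa^\mu$ by \eqref{eq:kappa}. By
\eqref{eq:stable} and \eqref{eq:label}, $\mu$ is a label.

Finally, $\vartheta_W$ has generalized eigenvalue $-\rho-o(\lambda)$ on
$\alpha$ by \eqref{eq:euler}. Lemma~\ref{lem:weight} gives the eigenvalue
$-\sum c_u\varphi(u)=-\varphi(\mu)$. Thus $\rho=\rho(\mu)$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $-\rho$ is a root of $b_I$ of multiplicity $k+1$, there is a label $\mu$
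with $\rho(\mu)=\rho$ and $e(\mu)\ge k+1$.
\end{proposition}
\begin{proof}
The module $(s+\rho)^k\cN_\rho$ is nonzero. Its support contains the
origin, since the center of $G$ contracts $W$. By Lemma~\ref{lem:faithful}
and exactness,
\[
 (s+\rho)^k\psi\cN_\rho=\psi\bigl((s+\rho)^k\cN_\rho\bigr)\ne0.
\]
Choose $c$ such that $\E=(\psi\cN_\rho)_c$ satisfies $(s+\rho)^k\E\ne0$.
Apply Lemma~\ref{lem:support} to a component $\overline O_\tau$ of the
support of $(s+\rho)^k\E$. We get a label $\mu$ in the class $c$, with
$\tau_\mu=\tau$ and $\rho(\mu)=\rho$.

Now apply the lemma to $\cN_\rho$ itself. Each component
$\overline O_{\tau'}$ of the support of $\E$ with $\tau'\supset\tau$ gives a
label $\mu'$ satisfying \eqref{eq:Delta}, so $\tau'\in\Delta_\mu$. Thus $\E$
vanishes on $W^{\tau\cup\tau''}$ whenever $\tau''\notin\Delta_\mu$. Also
$\Cor(\mu)=\bigcup_{u\in\tau}\Cor(u)$. By Lemma~\ref{lem:relations}, the
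$\varepsilon_u$ satisfy all the relations \eqref{eq:A} on $W^\tau$. We obtain
a ring homomorphism
\[
 A_\mu\longrightarrow\operatorname{End}(\E|_{W^\tau}),\qquad
 \theta_u\longmapsto\varepsilon_u.
\]
By \eqref{eq:euler}, the operator $\vartheta_W-(s+\rho)$ is diagonalizable
on $\cN_\rho$, hence on $\psi\cN_\rho$. So $s+\rho$ is the nilpotent part of
$\vartheta_W$, which is the image of $\eta$. Since $O_\tau\subset W^\tau$,
the endomorphism $(s+\rho)^k$ is nonzero on $\E|_{W^\tau}$. Therefore
$\eta^k\ne0$ in $A_\mu$.
\end{proof}

\section{A lower bound from a constant term}\label{sec:lower}
Fix a label $\mu$, and put $\tau=\tau_\mu$ and $\lambda=\mu-\kappa^\mu$. We
convert the Bernstein equation \eqref{eq:bernstein} into an identity
in~$A_\mu$.

\subsection{The filtration on a slice}
For $k\in\Z$, with $I^k=S$ for $k\le0$, put
\[
 \widetilde K_\tau^k=\bigcup_{y\in\N\tau}h_y^{-1}I^{k+\varphi(y)}
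 \subset S[h_\tau^{-1}].
\]
Let $K_\tau^k\subset\C[Y_\tau]$ be its restriction to the slice. This is a
decreasing, multiplicative, $L_\tau$-stable filtration. The
$\widetilde K_\tau^k$ are the graded pieces of the extended Rees algebra of
$I$, localized at a highest-weight vector. The local structure theorem for
that algebra gives
\begin{equation}\label{eq:K}
 \widetilde K_\tau^k=\C[U_\tau]\otimes K_\tau^k.
\end{equation}
In particular, $n_i\in\widetilde K_\tau^0$ and
$Z_u\in\widetilde K_\tau^{\varphi(u)}$ for all $u\in\cU$, where functions on
$Y_\tau$ are extended to be independent of $n$. By \eqref{eq:K} and
\eqref{eq:label},
\begin{equation}\label{eq:notin}
 h_\lambda\notin K_\tau^{o(\lambda)+1}.
\end{equation}

\begin{lemma}\label{lem:segre}
For $i<j$, the product of any entry of $A_i^{-1}$ and any entry of $A_j$
belongs to $K_\tau^0$.
\end{lemma}
\begin{proof}
On $Y_\tau$ we have $h_\tau=\prod_i\Pf(A_i)^{d_i}$, with $d_1>d_2>\cdots$.
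For $g\in G$, the function $h_\tau(gAg^{\mathsf t})/h_\tau(A)$ lies in
$K_\tau^0$. Take $g=1+tE$, with $E$ supported in the block $(i,j)$. Among
the factors of $h_\tau$, only the leading Pfaffians ending with one of the
blocks $i,\dots,j-1$ change. The function is thus
\[
 \left(\frac{\Pf(A_i+t^2EA_jE^{\mathsf t})}{\Pf(A_i)}\right)^{d_i-d_j}
 =1+\frac{d_i-d_j}{2}\,t^2\tr(A_i^{-1}EA_jE^{\mathsf t})+\cdots.
\]
If $E$ is the sum of the matrix units at $(a,c)$ and $(b,d)$, the trace is
$-2(A_i^{-1})_{ab}(A_j)_{cd}$.
\end{proof}

\begin{lemma}\label{lem:vanishing}
Let $\mu'$ be a label with $\tau'=\tau_{\mu'}\supset\tau$, and put
$\lambda'=\mu'-\kappa^{\mu'}$. If $F\in K_\tau^{o(\lambda')+1}$ is
$H_\tau$-invariant, then $[z^{\mu'-\kappa^\mu}](D_\tau F)=0$.
\end{lemma}
\begin{proof}
Consider the pairs $a<b$ with $\mu_a=\mu_b$ and $\mu'_a>\mu'_b$. Over these
pairs $\prod(z_a/z_b)^2=z^{\kappa^{\mu'}-\kappa^\mu}$, by the values given
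after \eqref{eq:kappa}. Hence
\[
 D_\tau=z^{\kappa^{\mu'}-\kappa^\mu}D_{\tau'}\Psi,\qquad
 \Psi=\prod(1-z_b/z_a)^4.
\]
Group the factors of $\Psi$ by pairs of blocks $i<j$ of $\mu'$. Each group
is a sum of products of two symmetric forms of equal degree, one in the
$z_a^{-1}$ of block $i$ and one in the $z_b$ of block $j$. By (Z1) and
Lemma~\ref{lem:segre}, applied to $\tau'$, the function $\Psi$ is an
$H_{\tau'}$-invariant element of $K_{\tau'}^0$.

Since $\widetilde K_\tau^k\subset\widetilde K_{\tau'}^k$ and
$Y_{\tau'}\subset Y_\tau$, the product $\Psi\cdot F|_{Y_{\tau'}}$ lies in
$K_{\tau'}^{o(\lambda')+1}$. Its component in $\C h_{\lambda'}$ is zero, by
\eqref{eq:notin} for the label $\mu'$. By (Z3), this says that
$[z^{\lambda'}](D_{\tau'}\Psi F)=0$, as required.
\end{proof}

\subsection{Testing the Bernstein equation}
\begin{proposition}\label{prop:lower}
We have $\mult_{s=-\rho(\mu)}b_I(s)\ge e(\mu)$.
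\end{proposition}
\begin{proof}
Each element of $\widetilde K_\tau^k$, $k\ge0$, is the restriction to $t=f$
of a rational function of $(x,t)$ that is homogeneous of degree $k$ in $t$.
The denominator can be taken to be a power of one fixed lift of $h_\tau$, of
degree $\sum_{u\in\tau}\varphi(u)$. Choose such lifts $\tilde h_\lambda$,
$\tilde n_i$, and $\tilde Z_u$, of degrees $o(\lambda)$, $0$, and
$\varphi(u)$. For $\theta\in\N^{\cU}$ put
\[
 \Phi_\theta=\tilde h_\lambda\prod_i\tilde n_i^{-1}
             \prod_{u\in\cU}\tilde Z_u^{\theta_u},\qquad
 k(\theta)=o(\lambda)+\eta(\theta),\qquad
 y(\theta)=\mu+\sum_u\theta_uu.
\]
Then $\vartheta\Phi_\theta=k(\theta)\Phi_\theta$. Apply
\eqref{eq:bernstein} to $\Phi_\theta$ and set $t=f$:
\begin{equation}\label{eq:tested}
 b_I(k(\theta))\,\Phi_\theta|_{t=f}
 =(P\Phi_\theta)|_{t=f}
  +\sum_i\partial_{x_i}\bigl((P_i''\Phi_\theta)|_{t=f}\bigr).
\end{equation}
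All functions here lie in $\C[n_i^{\pm1}]\otimes\C[Y_\tau]$. Since
$P\in V^1\D$, equation \eqref{eq:K} shows that the first term on the right
lies in $\C[n_i^{\pm1}]\otimes K_\tau^{k(\theta)+1}$.

Multiply \eqref{eq:tested} by $dx$ and take the residue in all the $n_i$.
This sends exact forms to exact forms. Then average over $H_\tau$. Using
\eqref{eq:volume}, and writing $Z^\theta=\prod_uZ_u^{\theta_u}$, we obtain
\begin{equation}\label{eq:slice}
 b_I(k(\theta))\,h_\mu Z^\theta=h_{\kappa^\mu}F_\theta+\dv\zeta_\theta
 \qquad\text{on }Y_\tau.
\end{equation}
Here $F_\theta\in K_\tau^{k(\theta)+1}$, and both $F_\theta$ and the vector
field $\zeta_\theta$ are $H_\tau$-invariant. The $Z_u$ are invariant and
independent of $n$. So, by the Leibniz rule, each of $F_\theta$ and
$\zeta_\theta$ is a finite sum
\begin{equation}\label{eq:leibniz}
 \sum_{\alpha\in\N^{\cU}}\binom{\theta}{\alpha}Z^{\theta-\alpha}C_\alpha,
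\end{equation}
with invariant regular functions, or vector fields, $C_\alpha$ independent
of $\theta$.

Restrict \eqref{eq:slice} to the torus, multiply by $D_\tau$, and take the
coefficient of $z^{y(\theta)}$. By Lemma~\ref{lem:div} and summation by
parts,
\begin{equation}\label{eq:identity}
 b_I(k(\theta))\,c(\theta)
 =g(\theta)+\sum_{j=1}^m\gamma_j(y(\theta))
             \bigl(q_j(\theta)-q_{j-1}(\theta)\bigr),
\end{equation}
where $q_0=0$ and
\[
 c=[z^{y(\theta)-\mu}](D_\tau Z^\theta),\qquad
 g=[z^{y(\theta)-\kappa^\mu}](D_\tau F_\theta),\qquad
 q_j=[z^{y(\theta)}](D_\tau\zeta_{\theta,j}).
\]
The coefficient of a fixed monomial in
$\prod_u(1+R_u)^{\theta_u-\alpha_u}$ is a polynomial in $\theta$. By (Z2) and
\eqref{eq:leibniz}, the functions $c$, $g$, and $q_j$ are therefore
polynomials, and \eqref{eq:identity} holds in $\C[\theta]$. These polynomials
have three properties.

First, $c(0)=\CT(D_\tau)\ne0$. Moreover $c$ does not involve $\theta_u$ for
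$u\in\tau$, since then $Z_u=z^u$.

Second, $g$ vanishes on the coordinate subspace $\C^{\tau'}$ for every
$\tau'\in\Delta_\mu$. We may assume that $\tau'$ is one of the cones
generating $\Delta_\mu$. Let $\theta\in\N^{\tau'}$ have large entries. Then
$\mu'=y(\theta)$ is a label with $\tau_{\mu'}=\tau'$ and
$\rho(\mu')=\rho(\mu)$. Consequently
\[
 k(\theta)=o(\lambda)+\varphi(\mu')-\varphi(\mu)
          =\varphi(\mu')-\rho(\mu')=o(\mu'-\kappa^{\mu'}).
\]
Lemma~\ref{lem:vanishing} gives $g(\theta)=0$. Such points are Zariski dense
in $\C^{\tau'}$.

Third, let $j\notin\Cor(\mu)$. Suppose $\theta_u=0$ for all $u$ with
$j\in\Cor(u)$. Then the transposition $(j-1,j)\in\mathfrak S_\tau$ fixes
$y(\theta)$, so $q_j(\theta)=q_{j-1}(\theta)$. Hence $q_j-q_{j-1}$ lies in the
ideal generated by these $\theta_u$. None of these $u$ belongs to $\tau$.

Write $\mu=\sum_{u\in\tau}\theta^0_uu$, and substitute $\theta-\theta^0$ for
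$\theta$ in \eqref{eq:identity}. This only moves variables indexed by $\tau$,
so the three properties persist. It replaces $\gamma_j(y(\theta))$ by
$\ell_j$, and $k(\theta)$ by $\eta-\rho(\mu)$. The right side now belongs to
the ideal generated by \eqref{eq:A}. Thus
\[
 b_I\bigl(\eta-\rho(\mu)\bigr)\,c(\theta)=0\qquad\text{in }A_\mu.
\]
Let $d=\mult_{s=-\rho(\mu)}b_I(s)$. The component of degree $d$ of the left
side is a nonzero scalar times $\eta^d$. Hence $\eta^d=0$, and $e(\mu)\le d$.
\end{proof}

\subsection{Proof of the general formula}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lower}, each factor $(s+\rho(\mu))^{e(\mu)}$ divides
$b_I$. By Proposition~\ref{prop:upper}, $b_I$ divides their least common
multiple. The description of the roots follows from $e(\mu)\ge1$ and the
discussion before \eqref{eq:label}.
\end{proof}

\begin{example}
Let $N=2m$ and $I=\pr_m^c+\pr_1^d$, with $c\ge1$ and $d>cm$. This ideal is in
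general not integrally closed. From $I^k=\sum_i\pr_m^{ci}\pr_1^{d(k-i)}$ we get
\[
 o(\lambda)=\left\lfloor
   \frac{\gamma_1(\lambda)+(d-cm)\lfloor\lambda_m/c\rfloor}{d}\right\rfloor,
 \qquad
 \varphi(\lambda)=\frac{\gamma_1(\lambda)+(d/c-m)\lambda_m}{d}.
\]
Let $j$ be the size of the last block of $\mu$, so that
$\kappa^\mu_m=2j-1$. Let $i$ be the residue of $\mu_m-\kappa^\mu_m$ modulo $c$.
The cases $j=m$ and $j<m$ of \eqref{eq:rho} give all the roots:
\[
 -\frac{2m-1+i}{c},\qquad
 -\frac{\binom N2+(d/c-m)(2j-1+i)+l}{d},
\]
where $0\le i<c$, $1\le j<m$, and $0\le l<d$.
\end{example}

\section{Normal ideals, products, and symbolic powers}\label{sec:normal}

\subsection{A toric Chow ring}\label{subsec:toric}
Let $I$ be arbitrary for now, and let $\mu$ be a label. Put
$\alpha_j=\mathbf e_j-\mathbf e_{j-1}$ for $j\ge2$, where the $\mathbf e_j$ are
the standard basis vectors. Then $\gamma_i(\alpha_j)$ is $1$ for $i=j$ and $0$
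otherwise. Consider the cones
\begin{equation}\label{eq:fan}
 \R\tau_\mu+\R_{\ge0}\tau+\sum_{j\in J}\R_{\ge0}\alpha_j,\qquad
 \tau_\mu\subset\tau\in\cT,\quad J\cap\bigcup_{u\in\tau}\Cor(u)=\varnothing.
\end{equation}
The cones with $J=\varnothing$ subdivide $\cC+\R\tau_\mu$. The vectors
$\alpha_j$, $j\notin\Cor(\mu)$, are the outer normals to the facets of this
cone. Nearest-point projection onto it shows that the cones \eqref{eq:fan}
form a complete simplicial fan in $\R^m/\R\tau_\mu$. Let $\overline V_\mu$ be
its toric variety. Let $V_\mu$ be the open subset given by the cones with
$\tau\in\Delta_\mu$. Toric varieties attached to the dominant part of a
symmetric polytope appear in a similar way in \cite{HMSS}.

\begin{lemma}\label{lem:chow}
The ring $A_\mu$ is the Chow ring of $V_\mu$ with complex coefficients, and it
embeds in $H^*(V_\mu,\C)$. In particular $e(\mu)\le m$.
\end{lemma}
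\begin{proof}
The Chow ring of a simplicial toric variety is the Stanley--Reisner ring of
its fan modulo the linear functions \cite{Brion}. Here it has generators
$\theta_u$ and $\theta'_j$, the latter attached to $\alpha_j$, with
$\theta'_j=0$ for $j\in\Cor(\mu)$. The relations are the nonfaces of
$\Delta_\mu$, the products $\theta_u\theta'_j$ for $j\in\Cor(u)$, and the $m$
linear forms $\ell_j+\theta'_j$. We have kept the variables $\theta_u$,
$u\in\tau_\mu$, which these linear forms eliminate. Substituting
$\theta'_j=-\ell_j$ gives \eqref{eq:A}.

The rational Chow groups of a toric variety inject into Borel--Moore homology
\cite[Theorem~3]{Totaro}. This homology is identified with cohomology because
$V_\mu$ is simplicial. Finally, $\dim V_\mu\le m-1$.
\end{proof}

\subsection{The face formula}
Assume now that $I$ is normal. For $x\in\cC$ with $x_m>0$, let $\Pi_x$ be the
compact face of $\Pi$ on which $\langle\cdot,x\rangle$ is minimal. Put
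\[
 \Pi_x^+=\Pi_x\cap\Pi^+,\qquad
 M(x)=\max_{v\in\Pi_x^+}\langle v,\kappa\rangle.
\]
These depend only on the cone of $\cT$ containing $x$ in its relative
interior, so we also write $M(\tau)$. Since $\kappa$ is decreasing, Chebyshev's
sum inequality gives the following.
\begin{enumerate}
\item[(Av)] Averaging an increasing vector $v$ over disjoint intervals of
indices keeps it increasing and does not decrease $\langle v,\kappa\rangle$.
\end{enumerate}

Every $v\in\Pi_x$ becomes increasing after a permutation within the blocks of
$x$. So (Av) gives $M(x)=\max_{v\in\Pi_x}\langle v,\kappa^x\rangle$. Hence
$\varphi(n\mu-\kappa^\mu)=n\varphi(\mu)-M(\mu)$ for large $n$. Since
$o=\lfloor\varphi\rfloor$, the value of $\rho$ at a label $\mu$ is characterized
by
\begin{equation}\label{eq:window}
 \rho(\mu)\equiv\varphi(\mu)\pmod\Z,\qquad M(\mu)\le\rho(\mu)<M(\mu)+1.
\end{equation}
For $\tau\supset\tau_\mu$ we have $M(\tau)\le M(\mu)$. It follows that
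\begin{equation}\label{eq:normalDelta}
 \tau\in\Delta_\mu\iff M(\tau)>\rho(\mu)-1.
\end{equation}

\begin{lemma}\label{lem:core}
Let $d$ be the largest dimension of a face of $\Pi_\mu^+$ on which
$\langle\cdot,\kappa\rangle>\rho(\mu)-1$ everywhere. Then $e(\mu)=d+1$.
\end{lemma}
\begin{proof}
Write $\rho=\rho(\mu)$. Take $x=x^0+\sum_{j\in J}c_j\alpha_j$, with $x^0$ in the
relative interior of $\tau$ and all $c_j>0$, where $\tau$ and $J$ are as in
\eqref{eq:fan}. On $\Pi^+$ we have $\langle v,\alpha_j\rangle\ge0$. So the
minimum of $\langle\cdot,x\rangle$ on $\Pi_\mu^+$ is $\varphi(x^0)$, attained on
the face
\[
 \{v\in\Pi_{x^0}^+:v_{j-1}=v_j\text{ for all }j\in J\}.
\]
By (Av), this face is nonempty, and the maximum of $\kappa$ on it is $M(\tau)$.

Thus the fan \eqref{eq:fan} refines the normal fan of $\Pi_\mu^+$. We get a
proper surjection from $\overline V_\mu$ to the projective toric variety $V$ of
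$\Pi_\mu^+$. The support function takes the value $\varphi(u)$ at each
generator $u$ of these cones and $0$ at $\alpha_j$. So $-\eta$ is the pullback
of an ample class $L$. Define $V^\circ$ and $K$ to be the unions of the orbits
of $V$ whose faces $F$ satisfy, respectively,
\[
 \max_{v\in F}\langle v,\kappa\rangle>\rho-1
 \qquad\text{and}\qquad
 \min_{v\in F}\langle v,\kappa\rangle>\rho-1.
\]
By \eqref{eq:normalDelta}, $V_\mu$ is the inverse image of $V^\circ$. The set
$K\subset V^\circ$ is complete of dimension $d$. So $V_\mu$ contains a complete
$d$-dimensional subvariety on which $(-\eta)^d$ has positive degree. Hence
$\eta^d\ne0$.

For the converse we use the standard retraction onto the core; compare
\cite{HS}. Let $g:V\to\R$ be the moment map followed by
$\langle\cdot,\kappa\rangle$. The real one-parameter subgroup defined by
$\kappa$ gives a flow $\phi_t$. Along a trajectory in the orbit of $F$, the
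function $g$ increases from the minimum of $\kappa$ on $F$ to its maximum.
Choose $c>\rho-1$ below all vertex values that exceed $\rho-1$. The compact sets
$\phi_t(\{g\ge c\})$ decrease with $t$, and the flow shows that their inclusions
are homotopy equivalences. Their interiors exhaust $V^\circ$, and their
intersection is $K$. Therefore $H^*(V^\circ,\C)\cong H^*(K,\C)$, and
$L^{d+1}=0$ on $V^\circ$. By Lemma~\ref{lem:chow}, $\eta^{d+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let $\mu$ be a label with $\rho(\mu)=\rho$. A face $F$ as in
Lemma~\ref{lem:core} is a compact face of $\Pi^+$, and $\mu\in C_F$. By
\eqref{eq:window} it satisfies \eqref{eq:face}. So Theorem~\ref{thm:main} bounds
the multiplicity above by the stated maximum.

Conversely, let $F$ be a compact face satisfying \eqref{eq:face}. Choose $v^0$
in its relative interior. Let $\widehat F$ be the smallest face of $\Pi$
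containing $v^0$. Its normal cone is $C_F$. Both $\widehat F$ and $C_F$ are
preserved by the stabilizer $\mathfrak S'\subset\mathfrak S_m$ of $v^0$, and
\[
 F=\{v\in\widehat F\cap\Pi^+:v\text{ is fixed by }\mathfrak S'\}.
\]
Take $\mu\in C_F\cap\Z^m$ with $\varphi(\mu)\equiv\rho$. After adding a
sufficiently divisible point, $\mu$ is in the relative interior of $C_F$. The
vector $v^0$ minimizes $\langle\cdot,\mu\rangle$ among its own permutations. So
$\mu\in\cP$ after applying an element of $\mathfrak S'$.

Suppose that $\mu_m=0$. Then $x_m=0$ on $C_F$. By symmetry, $C_F$ is orthogonal
to the indicator vector $v'$ of $\{i:v^0_i=v^0_m\}$. It follows that
$v^0+\R_{\ge0}v'\subset F$, contrary to compactness. Thus $\mu_m>0$ and
$\Pi_\mu=\widehat F$. Replacing $\mu$ by $(n!+1)\mu$, we may assume that $\mu$ is
a label.

Averaging over $\mathfrak S'$ maps $\Pi_\mu^+$ into $F$. By (Av), $M(\mu)$ is the
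maximum of $\kappa$ on $F$. So $\rho(\mu)=\rho$ by \eqref{eq:window}, and
$e(\mu)\ge1+\dim F$ by Lemma~\ref{lem:core}.
\end{proof}

\subsection{Products of Pfaffian ideals}
We identify the linear form $\gamma_j$ with the vector $(0^{j-1},1^{m-j+1})$.

\begin{proof}[Proof of Theorem~\ref{thm:products}]
By \eqref{eq:ADF}, $P_I=\conv(\mathfrak S_m\sigma)+\R_{\ge0}^m$ and
\[
 \Pi^+=\Bigl\{\sum_jc_j\gamma_j:c_j\ge0,\ \sum_jc_jN_j\ge1\Bigr\}.
\]
So $\varphi=\min_{N_j>0}\gamma_j/N_j$ on $\cC$. Applying \eqref{eq:ADF} to the
powers of $I$ gives $o=\lfloor\varphi\rfloor$, so $I$ is normal. The compact
faces of $\Pi^+$ are the simplices $F_J=\conv\{\gamma_j/N_j:j\in J\}$, where
$N_j>0$ for $j\in J$. For $F_J$, the inequalities in \eqref{eq:face} read
$0\le N_j\rho-\nu_j<N_j$ for $j\in J$.

For $t>0$, the set $C_{F_J}\cap\{\varphi=t\}$ is $t$ times the face of $P_I$ on
which all $\gamma_j$, $j\in J$, are minimal. This face is a product. The indices
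before $\min J$ contribute a full-dimensional factor. Each pair $j<j'$ of
consecutive elements of $J\cup\{m+1\}$ contributes the convex hull of the
permutations of $(\sigma_j,\dots,\sigma_{j'-1})$. That factor is a point if
$\sigma_j=\sigma_{j'-1}$. Otherwise it is full-dimensional in the hyperplane
with coordinate sum $N_j-N_{j'}$, where $N_{m+1}=0$.

Hence there is a lattice point for some $t\equiv\rho$ if and only if
$N_j\rho\in\Z$ for all $j\in J$ and (ii) holds. Together with the inequalities,
these are conditions (i) and (ii). Since $1+\dim F_J=|J|$,
Theorem~\ref{thm:normal} completes the proof.
\end{proof}

\begin{remark}\label{rem:CZ}
Let $I=\pr_r$ with $r<m$. Then $\sigma=(1^r,0^{m-r})$, and $N_j=r-j+1$ for
$j\le r$. Condition (ii) is empty if $|J|=1$, and says that $\rho\in\Z$ if
$|J|\ge2$. So nonintegral roots are simple, while an integral root counts every
$j$ satisfying (i). For $r=m$, condition (ii) always forces $\rho\in\Z$, and
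only the $m$ distinct integers $\nu_j/N_j$ remain. This is
\cite[Theorem~1]{CZ}, whose index $i$ is our $j-1$.
\end{remark}

\begin{example}
For $N=10$ and $I=\pr_2\pr_4$ we have $\sigma=(2,2,1,1,0)$. The pairs
$(N_j,\nu_j)$ with $N_j>0$ are $(6,45)$, $(4,28)$, $(2,15)$, and $(1,6)$. Thus
\begin{align*}
 b_I(s)={}&(s+6)(s+7)\bigl(s+\tfrac{29}4\bigr)\bigl(s+\tfrac{15}2\bigr)^3
           \bigl(s+\tfrac{23}3\bigr)\bigl(s+\tfrac{31}4\bigr)\\
 &\times\bigl(s+\tfrac{47}6\bigr)(s+8)^2\bigl(s+\tfrac{49}6\bigr)
           \bigl(s+\tfrac{25}3\bigr).
\end{align*}
\end{example}

\begin{corollary}\label{cor:max}
As $I$ ranges over all invariant ideals of $S$, the largest multiplicity of a
root of $b_I$ is $m$.
\end{corollary}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:chow}.
For $I=\pr_m^k$ with $k\ge N$, and $\rho=1$, the set $J=\{1,\dots,m\}$ satisfies
the conditions of Theorem~\ref{thm:products}.
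\end{proof}

\subsection{Symbolic powers}
\begin{corollary}\label{cor:symbolic}
Put $q=m-r+1$ and $k_0=\operatorname{lcm}(1,\dots,q)$. Let $I=\pr_r^{(k)}$, where
$k\ge qk_0$ is a multiple of $k_0$. All roots of $b_I$ lie in $\frac1k\Z$. For
$n\in\Z$, consider the sets $J\subset\{-q,\dots,r-1\}$ such that
\begin{enumerate}
\item[(a)] $J=\{0\}$ or $\min J<0<\max J$;
\item[(b)] $0\le n-\nu_r+2ij<k$ for all $i,j\in J$ with $i\le0\le j$;
\item[(c)] $q$ divides $n$ if $-q\in J$.
\end{enumerate}
The multiplicity of $-n/k$ is the largest value of $\max(1,|J|-1)$ over these
sets, and is zero if there are none.
\end{corollary}
\begin{proof}
Each column of a partition $\lambda$ contributes an integer between $0$ and $q$
to $\gamma_r(\lambda)$. Group columns with the same positive contribution into
packets of total $k_0$. The remaining columns contribute less than $qk_0\le k$.
So if $\gamma_r(\lambda)\ge2k$, some set of columns contributes exactly $k$. By
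\eqref{eq:ADF} and induction, $o=\lfloor\gamma_r/k\rfloor$. Thus
$\varphi=\gamma_r/k$ on $\cC$, and $I$ is normal.

The polyhedron $k\Pi$ is the sum of $\R^m_{\ge0}$ and its face
$\conv(\mathfrak S_m\gamma_r)$. As in the proof of Theorem~\ref{thm:normal}, every
compact face of $\Pi^+$ lies in a compact face of $\Pi$. So the compact faces of
$k\Pi^+$ are the faces of the polytope
\[
 \Bigl\{\sum_{i=-q}^{r-1}c_i\gamma_{r-i}:
        c_i\ge0,\ \sum_ic_i=1,\ \sum_iic_i=0\Bigr\},\qquad\gamma_{m+1}=0.
\]
They are indexed by the supports $J$ in (a), and have dimension $\max(0,|J|-2)$.
The number $\nu_{r-i}$ is quadratic in $i$, with leading coefficient $2$. So
$\kappa$ takes the value $\nu_r-2ij$ at the vertex supported on $i<0<j$, and the
value $\nu_r$ at the vertex supported on $0$. This gives (b).

It remains to find the values of $k\varphi$ on $C_F\cap\Z^m$. For $J=\{0\}$ they
include all large integers. Otherwise $C_F$ consists of the $x\ge0$ that equal a
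constant $c$ on the indices $r-\max J,\dots,r-\min J-1$, are at least $c$ before
them, and are at most $c$ after them. Moreover $k\varphi=\gamma_r$ on $C_F$. If
$-q\notin J$, the last range is nonempty and all large integers occur. If
$-q\in J$, then $k\varphi(x)=qc$. This gives (c), and Theorem~\ref{thm:normal}
applies.
\end{proof}

\phantomsection
\end{document}
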